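\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{remark}{Remark}[subsection]
\newtheorem{question}{Question}[subsection]
\numberwithin{figure}{subsection}
\numberwithin{equation}{subsection}

\title{Quadratically many ordinary lines in the tropical plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that $n\geq 4$ points in the tropical plane determine at least $n^2/60$ ordinary tropical lines. The previous lower bound, due to Brandt, Jones, Lee and Ranganathan, was linear in $n$. We also construct sets with at most $n^2/8+O(n^{3/2})$ ordinary lines, so the quadratic order is correct. For sets whose three coordinate projections are arithmetic progressions with a common difference, we prove the lower bound $(n-1)(n-3)/8$, which is attained when $n$ is a power of $3$.
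\end{abstract}
\maketitle

\section{Introduction}

This paper is about the number of ordinary lines spanned by a finite subset of the tropical plane. Brandt, Jones, Lee and Ranganathan~\cite{BJLR} proved a tropical Sylvester--Gallai theorem, strengthened it to a linear lower bound, and asked for the true minimum. We find the order of magnitude of that minimum.

Given a finite set $\mathcal P\subset\mathbb R^2$, a tropical line is \textbf{ordinary} if it contains exactly two points of $\mathcal P$.

\begin{theorem}[Quadratic tropical Sylvester--Gallai]\label{thm: lower}
Every set of $n\geq 4$ points in the tropical plane determines at least $n^2/60$ ordinary tropical lines.
\end{theorem}

\begin{theorem}[Sets with few ordinary lines]\label{thm: upper}
For every $n\geq 4$, some set of $n$ points in the tropical plane determines at most $n^2/8+4n^{3/2}$ ordinary tropical lines.
\end{theorem}

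A set of $n$ points $(a_i,b_i)$ is \textbf{arithmetic} if the three sets $\{a_i\}$, $\{b_i\}$ and $\{a_i-b_i\}$ are $n$-term arithmetic progressions with the same difference.

\begin{theorem}[The arithmetic case]\label{thm: arithmetic}
An arithmetic set of $n$ points determines at least $(n-1)(n-3)/8$ ordinary tropical lines. If $n$ is a power of $3$, then some arithmetic set determines exactly this many.
\end{theorem}

\noindent
We do not determine the best constant for arbitrary sets. The constant $1/60$ has not been optimized, and we expect that $1/8$ is the right one.

All three results are proved for the dual arrangement of tropical lines. For Theorem~\ref{thm: lower}, the key observation is that four triple points placed suitably around the center of a line force a further crossing on the backward extension of one of its rays. No third line can pass through this crossing. We cut the plane into six sectors, in which such configurations are easy to locate, and count them with weights.

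\subsection{Ordinary lines, classical and tropical}
The classical Sylvester--Gallai theorem provides one ordinary line for every finite non-collinear subset of the Euclidean plane. For large $n$, Green and Tao~\cite{GT} proved that $n$ non-collinear points span at least $n/2$ ordinary lines, a bound attained when $n$ is even. They also showed that the largest possible number of three-point lines is then $\lfloor n(n-3)/6\rfloor+1$.

In the tropical plane, \cite[Section 3.3]{BJLR} gives at least $n-3$ ordinary lines, and at least $n-1$ when $3\nmid n$. The authors of that paper note that their bound is not sharp, and that they know no family with asymptotically fewer than $n^2/4$ ordinary lines~\cite[Section 1.3]{BJLR}. To our knowledge neither figure has been improved since. The closest later work is Tewari's tropical de Bruijn--Erd\H os theorem~\cite{Tewari}, which gives the lower bound $n-3$ for the number of stable lines spanned by $n\geq 4$ points.

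Theorem~\ref{thm: lower} shows that the tropical and Euclidean minima have different orders of growth. It separates the two orchard problems as well. Indeed, by \eqref{eq: pairs} below, a set of $n\geq4$ points that spans finitely many tropical lines has at most $29n^2/180$ three-point lines, and $29/180<1/6$.

\subsection{Closure conditions and realizability}
The linear bound of~\cite{BJLR} is a statement about subdivisions of a triangle into unit triangles, parallelograms and hexagons, called semiuniform there, in which ordinary lines correspond to parallelograms. It is sharp for such subdivisions, so a better bound has to use the straightness of the rays. Theorem~\ref{thm: lower} implies that a semiuniform subdivision of side $n\geq 4$ with fewer than $n^2/60$ parallelograms never comes from a line arrangement.

Straightness enters our proof through Thomsen's closure condition for three families of parallel lines, a classical fact of web geometry~\cite{BB}. It plays a role similar to that of the Cayley--Bacharach theorem in~\cite{GT}. Averaging such a condition over many configurations, so as to tolerate failures, is familiar from linearity testing~\cite{BLR}. The count behind Theorem~\ref{thm: arithmetic} is in the spirit of Goodman's count of monochromatic triangles~\cite{Goodman}. Arithmetic sets themselves are the constant-sum arrays with three rows studied by Bennett and Potts~\cite{BP}.

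\subsection{Open questions}
The main problem that remains is to remove the hypothesis from Theorem~\ref{thm: arithmetic}.

\begin{question}
Does every set of $n$ points determine at least $(n-1)(n-3)/8$ ordinary tropical lines?
\end{question}
\noindent By Theorem~\ref{thm: upper}, a positive answer would show that the minimum is asymptotic to $n^2/8$.

\subsection{Outline}
Section~\ref{sec: background} fixes coordinates and recalls what we need about duality and Newton subdivisions. Theorem~\ref{thm: lower} is proved in Section~\ref{sec: lower}. Section~\ref{sec: few} treats arithmetic sets and contains the proofs of Theorems~\ref{thm: upper} and~\ref{thm: arithmetic}.

\section{Background}\label{sec: background}

A \textbf{tropical line} consists of a point of $\mathbb R^2$, its \textbf{center}, together with the three rays leaving that point in the directions $(1,1)$, $(-1,0)$ and $(0,-1)$. An \textbf{arrangement} is a finite set of tropical lines.

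\subsection{Duality and symmetric coordinates}
A point $p$ lies on the line centered at $q$ exactly when $-q$ lies on the line centered at $-p$. The ordinary lines of $\mathcal P$ therefore correspond bijectively to the \textbf{ordinary points} of the arrangement with centers $-\mathcal P$, that is, to the points lying on exactly two of its lines. We work with arrangements from now on.

Identify $\mathbb R^2$ with the plane $x+y+z=0$ by $(s,t)\mapsto(s-t,t,-s)$. The line $i$, with center $(x_i,y_i,z_i)$, then has three open rays, which we name after the coordinate that is constant on them:
\begin{align*}
\text{the \textbf{$x$-ray}:}&\quad x=x_i,\quad y>y_i,\quad z<z_i,\\
\text{the \textbf{$y$-ray}:}&\quad y=y_i,\quad z>z_i,\quad x<x_i,\\
\text{the \textbf{$z$-ray}:}&\quad z=z_i,\quad x>x_i,\quad y<y_i.
\end{align*}
In each row, given the equation, the two inequalities are equivalent. The maps
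\begin{equation}\label{eq: symmetries}
(x,y,z)\mapsto(y,z,x),\qquad (x,y,z)\mapsto(-x,-z,-y)
\end{equation}
permute the three ray directions, and so take tropical lines to tropical lines.

Two centers are \textbf{coaxial} if they agree in one of the three coordinates. An arrangement is \textbf{non-coaxial} if no two of its centers are coaxial. In such an arrangement no center lies on another line, and every point lies on at most one ray of each kind. If $x_j>x_k$, then exactly one of the following occurs, and we call it the \textbf{type} of the pair $\{j,k\}$.
\begin{description}
\item[Type $yz$] $y_j<y_k$ and $z_j<z_k$. The $y$-ray of $j$ meets the $z$-ray of $k$.
\item[Type $xy$] $y_j>y_k$. The $y$-ray of $j$ meets the $x$-ray of $k$.
\item[Type $xz$] $z_j>z_k$. The $x$-ray of $j$ meets the $z$-ray of $k$.
\end{description}
In each case the two lines have no other common point, and each coordinate of the meeting point lies weakly between the corresponding coordinates of the centers. Writing $t_2$ and $t_3$ for the numbers of ordinary and triple points of a non-coaxial arrangement of $n$ lines, we obtain
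\begin{equation}\label{eq: pairs}
t_2+3t_3=\binom n2.
\end{equation}

\subsection{Newton subdivisions and the choice of origin}
Let $(a_i,b_i)$ be the centers in the original coordinates, and put $F(s,t)=\sum_i\max\{s-a_i,t-b_i,0\}$. The gradients of $F$ on the components of the complement of the arrangement are the vertices of the \textbf{Newton subdivision} of the triangle $\Delta_n$ with corners $(0,0)$, $(n,0)$ and $(0,n)$. For a non-coaxial arrangement, each two-dimensional cell is a lattice triangle of area $1/2$, a lattice parallelogram of area $1$, or a lattice hexagon with vertices
\[
v\pm(1,0),\qquad v\pm(0,1),\qquad v\pm(1,-1);
\]
see~\cite[Section 2.3]{BJLR}. Hence if a lattice point $v$ of $\Delta_n$ is not a vertex of the subdivision, then these six neighbours of $v$ are all vertices.

Every point with three nonzero coordinates lies in exactly one of the \textbf{regions}
\[
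R_1=\{y>0,\ z<0\},\qquad R_2=\{z>0,\ x<0\},\qquad R_3=\{x>0,\ y<0\}.
\]
Let $N_i$ be the number of centers in $R_i$, and set
\[
\delta=N_1^2+N_2^2+N_3^2-N_1N_2-N_2N_3-N_3N_1.
\]

\begin{lemma}\label{lem: origin}
A non-coaxial arrangement of $n\geq4$ lines can be translated so that $\delta\leq 3$ and no center or intersection point has a zero coordinate.
\end{lemma}

\begin{proof}
The gradient of $\max\{s-a,t-b,0\}$ at the origin is $(0,0)$, $(1,0)$ or $(0,1)$ according as the center lies in $R_1$, $R_2$ or $R_3$. So for a generic origin, the gradient of $F$ there is $(N_2,N_3)$. By moving the origin to a generic point of a suitable component of the complement, we can make this any vertex of the subdivision.

Write $n=3m+\varepsilon$ with $\varepsilon\in\{0,1,-1\}$. If $(N_1,N_2,N_3)=(m,m,m+\varepsilon)$ corresponds to a vertex, use it. Otherwise use the neighbour $(m+1,m,m-1)$ when $\varepsilon=0$, and the neighbour $(m,m+\varepsilon,m)$ when $\varepsilon\neq0$. In all cases $\delta\in\{0,1,3\}$.
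\end{proof}

\section{Quadratic tropical Sylvester--Gallai}\label{sec: lower}

In this section we prove Theorem~\ref{thm: lower}. We first dispose of arrangements with coaxial centers. For the others, we combine an exact count of pairs of lines with an inequality that comes from the closure condition.

\subsection{Coaxial case}
The following is the dual form of the argument in~\cite[Section 3.1]{BJLR}.

\begin{lemma}\label{lem: coaxial}
An arrangement with two coaxial centers has infinitely many ordinary points.
\end{lemma}

\begin{proof}
By symmetry, assume that at least two centers lie on the Euclidean line $x=x_0$. Let $y_0$ be the second smallest $y$-coordinate among the centers on it. The points with $x=x_0$ and $y$ slightly larger than $y_0$ lie on exactly two $x$-rays. Only finitely many of them lie on a $y$-ray or a $z$-ray.
\end{proof}

\subsection{Good, bad and mixed pairs}
For the rest of the section, fix a non-coaxial arrangement of $n\geq 4$ lines, positioned as in Lemma~\ref{lem: origin}. Two lines centered in the same region meet in that region, since the coordinates of the meeting point lie between those of the centers. The description of the rays also shows:
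\begin{equation}\label{eq: enter}
\text{a $y$-ray or $z$-ray that meets $R_1$ belongs to a line centered in $R_1$.}
\end{equation}

\begin{definition}
A pair of lines is \textbf{mixed} if the two centers lie in different regions. A pair centered in the same region is \textbf{good} if its meeting point lies on a line centered in another region, and \textbf{bad} otherwise. An ordinary point is \textbf{mixed} if its two lines form a mixed pair.
\end{definition}

Let $B$ be the number of bad pairs and $E$ the number of mixed ordinary points. We will bound $E$ from below, which suffices because $t_2\geq E$.

\begin{lemma}\label{lem: identity}
We have $E=2B+n-\delta$. In particular, $E\geq 2B+n-3$.
\end{lemma}

\begin{proof}
Consider a mixed pair. By symmetry, suppose that it meets in $R_1$. One of its lines is centered outside $R_1$, and by \eqref{eq: enter} this line passes through the meeting point along its $x$-ray. Every other line through the point uses a $y$-ray or a $z$-ray, and so is centered in $R_1$. Thus the point is either a mixed ordinary point, or a triple point accounting for two mixed pairs and one good pair. Conversely, every good pair meets at a triple point of this kind. If $G$ is the number of good pairs, then
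\[
N_1N_2+N_2N_3+N_3N_1=E+2G,\qquad N_1^2+N_2^2+N_3^2-n=2G+2B.
\]
Subtracting gives the result.
\end{proof}

\subsection{The closure condition in a sector}
The Euclidean lines $x=0$, $y=0$ and $z=0$ cut the plane into six open \textbf{sectors}. The group generated by \eqref{eq: symmetries} permutes the regions and acts transitively on the sectors, so it is enough to study
\[
\sigma=\{x>0,\ y>0\}\subset R_1.
\]
Number the lines centered in $R_1$ as $1,2,\ldots,N_1$ in order of decreasing $x$-coordinate. Those centered in $\sigma$ form an initial segment $1,\ldots,M$, and any two of them meet in $\sigma$.

Call an $x$-ray \textbf{external} if it meets $\sigma$ and its center lies outside $R_1$. Such a center has $x>0$ and $y<0$. It follows that
\begin{equation}\label{eq: external}
\text{an external ray contains every point of $\sigma$ with the same $x$-coordinate.}
\end{equation}
A pair centered in $R_1$ and meeting in $\sigma$ is good exactly when an external ray passes through its meeting point. In particular, such a pair is bad if it has type $xy$ or $xz$.

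The next lemma shows that one good pair produces many bad pairs or mixed ordinary points.

\begin{lemma}\label{lem: closure}
Let $c<k\leq M$, and suppose that $\{c,k\}$ is a good pair whose meeting point has $x$-coordinate $\xi$. With at most $k-c-1$ exceptions, each index $j<c$ can be assigned a \textbf{witness} of one of the following kinds:
\begin{enumerate}
\item[(B1)] the pair $\{j,k\}$, which is bad;
\item[(B2)] the pair $\{j,c\}$, which is bad of type $xy$;
\item[(B3)] a bad pair $\{k,m\}$ of type $xz$, with $m>k$;
\item[(B4)] a bad pair of type $yz$ whose meeting point has $x=x_c$;
\item[(E1)] a mixed ordinary point on the $z$-ray of $c$;
\item[(E2)] a mixed ordinary point with $x>\xi$ on the $y$-ray of $c$;
\item[(E3)] a mixed ordinary point with $x=\xi$ on the $y$-ray of a line $l<c$.
\end{enumerate}
The witnessing pairs meet in $\sigma$, and the witnessing points lie in $\sigma$. Within each kind, different indices $j$ have different witnesses.
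\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.8cm,y=0.46cm]
\draw[very thick,->] (0,0)--(0,1.4);
\draw[very thick,->] (0,0)--(-2.4,-2.4);
\draw[very thick,->] (0,0)--(3.1,-3.1);
\draw[dashed] (0,0)--(0,-6.4);
\draw[blue,->] (-1.2,-7.8) node[below]{$x=\xi$}--(-1.2,1.4);
\draw[blue,->] (2,-7.8) node[below]{$x=\eta$}--(2,1.4);
\draw[->] (-2.2,-0.2)--(3.1,-5.5);
\draw[->] (-5,-1.4)--(0.9,-7.3);
\draw[->] (3.6,-0.4)--(-2.3,-6.3);
\draw[->] (5.2,-1.2)--(-0.9,-7.3);
\fill (0,0) circle (2pt) node[above right]{$c$};
\fill (-2.2,-0.2) circle (2pt) node[above]{$k$};
\fill (-5,-1.4) circle (2pt) node[above]{$m$};
\fill (3.6,-0.4) circle (2pt) node[above]{$l$};
\fill (5.2,-1.2) circle (2pt) node[above]{$j$};
\draw[fill=white] (-1.2,-1.2) circle (2pt) node[left=6pt]{$Q$};
\draw[fill=white] (2,-4.4) circle (2pt) node[right=6pt]{$P_1$};
\draw[fill=white] (2,-2) circle (2pt) node[right=6pt]{$P_2$};
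\draw[fill=white] (-1.2,-5.2) circle (2pt) node[left=6pt]{$P_3$};
\draw[fill=white] (0,-6.4) circle (2pt) node[below=4pt]{$P_4$};
\end{tikzpicture}
\caption{Thomsen's configuration, drawn with the $x$-rays pointing up. If $Q$, $P_1$, $P_2$ and $P_3$ are triple points, then $P_4$ lies directly below the center of $c$.}
\label{fig: closure}
\end{figure}

\begin{proof}
The pair $\{c,k\}$ has type $yz$, so it meets at $Q=(\xi,y_c,z_k)$ with $0<x_k<\xi<x_c$, and there is an external ray with $x=\xi$. Put
\[
a=x_c-\xi=z_k-z_c>0.
\]
Fix $j<c$. If $\{j,k\}$ is bad, take it as a witness of kind (B1). Otherwise, if $y_j>y_c$, take $\{j,c\}$ as a witness of kind (B2). We may now assume that $\{j,k\}$ is good and $y_j<y_c$. This pair meets at a point $P_1=(\eta,y_j,z_k)$ of an external ray, where
\[
\eta=-y_j-z_k>-y_c-z_k=\xi.
\]
The center of that ray is not coaxial with the center of $c$, so $\eta\neq x_c$. In both remaining cases we use \eqref{eq: external} to place points on external rays, and \eqref{eq: enter} to see that the other lines through these points are centered in $R_1$.

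\textbf{The case $\eta<x_c$.} The point $(\eta,y_c,-\eta-y_c)\in\sigma$ lies on the $y$-ray of $c$ and on an external ray. If it is ordinary, it is a witness of kind (E2). If not, it lies on the $z$-ray of a line $m$. Then $x_m<\eta<x_c$, so $m>c$. Moreover $z_m=-\eta-y_c<z_k$, so $m\neq k$. If $m>k$, then $\{k,m\}$ has type $xz$. It meets on the $x$-ray of $k$, which is contained in $\sigma$, and is a witness of kind (B3). If $c<m<k$, we declare $j$ to be an exception. Since $m$ determines $\eta$ and hence $j$, there are at most $k-c-1$ exceptions.

\textbf{The case $\eta>x_c$.} This case is shown in Figure~\ref{fig: closure}. The point
\[
P_2=(\eta,\ y_j+a,\ z_c)\in\sigma
\]
lies on the $z$-ray of $c$ and on an external ray. If it is ordinary, it is a witness of kind (E1). If not, it lies on the $y$-ray of a line $l$ with $y_l=y_j+a$. We have $x_l>\eta>x_c>\xi$, so $l<c$, and the $y$-ray of $l$ meets the external ray through $Q$ at
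\begin{equation}\label{eq: thomsen}
P_3=(\xi,\ y_j+a,\ -\xi-y_j-a)=(\xi,\ y_l,\ -x_c-y_j)\in\sigma.
\end{equation}
If $P_3$ is ordinary, it is a witness of kind (E3). If not, it lies on the $z$-ray of a line $m$ with $z_m=-x_c-y_j$ and $x_m<\xi$. Since $x_m<x_c<x_j$, the point
\[
P_4=(x_c,\ y_j,\ z_m)\in\sigma
\]
lies on both the $y$-ray of $j$ and the $z$-ray of $m$. No external ray has $x=x_c$. Hence $\{j,m\}$ is bad, and is a witness of kind (B4).

Finally, for fixed $c$ and $k$, a witness of a given kind determines one of the numbers $y_j$, $y_j+a$ or $\eta=-y_j-z_k$. It therefore determines $j$.
\end{proof}

\subsection{Counting witnesses}
Let $B_\sigma$ be the number of bad pairs meeting in $\sigma$, and $E_\sigma$ the number of mixed ordinary points in $\sigma$. Put $\lambda=\ln(3/2)=0.4054\ldots$, and note that $1/3<\lambda<11/27$.

\begin{lemma}\label{lem: sector}
If $\sigma$ contains $M$ centers, then
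\[
(1+\lambda)B_\sigma+\lambda E_\sigma\geq \frac{M(M-4)}{9}.
\]
\end{lemma}

\begin{proof}
Call $(c,k)$ \textbf{close} if $c<k\leq\min\{M,3c/2\}$. Each close pair distributes weight as follows. If $\{c,k\}$ is bad, it gives weight $(2c-k)/k$ to itself. If it is good, then for each non-exceptional $j<c$ it gives weight $1/k$ to the witness of $j$ from Lemma~\ref{lem: closure}. We compare the weight given with the weight received.

\textbf{The total weight.} A good close pair has at least $(c-1)-(k-c-1)=2c-k$ non-exceptional indices. So every close pair gives at least $(2c-k)/k$. For fixed $k\leq M$, the close pairs are $(k-u,k)$ with $1\leq u\leq r=\lfloor k/3\rfloor$. Together they give at least
\[
\frac1k\sum_{u=1}^{r}(k-2u)=\frac{r(k-r-1)}{k}\geq\frac{2k-5}{9}.
\]
The last step holds because $9r(k-r-1)$ equals $2k^2-3k$, $2k^2-4k+2$ or $2k^2-5k+2$ for $k\equiv0,1,2\pmod 3$ respectively. Summing over $k=1,\ldots,M$, the total weight is at least $M(M-4)/9$.

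For the upper bounds we use $\sum_{p<k\leq q}1/k\leq\ln(q/p)$, valid for a positive integer $p$ and a real number $q\geq p$. Summing over the close pairs with one entry fixed, we get
\begin{equation}\label{eq: sums}
\sum_{k:\ (c,k)\text{ close}}\frac1k\leq\lambda,\qquad\qquad \sum_{c:\ (c,k)\text{ close}}\frac1k\leq\frac13<\lambda.
\end{equation}
Recall also that a close pair uses a given witness at most once in each kind.

\textbf{The weight on a bad pair.} Let $\{p,q\}$ be a bad pair meeting in $\sigma$, with $p<q$. As a witness of kind (B1), it is used only by pairs $(c,q)$ with $p<c<q$, and so receives at most $(q-p-1)/q<1$. If $(p,q)$ is close, it also gives $(2p-q)/q$ to itself, and the two amounts add up to at most $(p-1)/q<1$.

Its type allows it to be a witness of only one further kind. In kind (B2) it is used only by close pairs with $c=q$. In kind (B3) it is used only by close pairs with $k=p$. In kind (B4) the $x$-coordinate of its meeting point determines $c$. By \eqref{eq: sums}, the further weight is at most $\lambda$ in each case. So a bad pair receives at most $1+\lambda$.

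\textbf{The weight on a mixed ordinary point.} Such a point $P\in\sigma$ lies on an external ray and on exactly one other ray. If the latter is a $z$-ray, then $P$ can only be a witness of kind (E1), and it determines $c$. It receives at most $\lambda$ by \eqref{eq: sums}.

Suppose instead that $P$ lies on the $y$-ray of the line $l$. Let $\theta$ be the $x$-coordinate of $P$, and let $s\geq l$ be the largest index with $x_s>\theta$. A close pair $(c,k)$ using $P$ in kind (E2) has $c=l$ and $x_k<\theta$. The weight $w_2$ received in this kind therefore satisfies
\[
w_2\leq\sum_{s<k\leq 3l/2}\frac1k.
\]
A close pair using $P$ in kind (E3) has $x_k<\theta<x_c$, and hence $l<c\leq s<k\leq 3s/2$. It also satisfies $y_c+z_k=-\theta$, so each of $c$ and $k$ determines the other. Since $1/k<1/c$, the weight $w_3$ received in this kind satisfies both
\[
w_3\leq\sum_{s<k\leq 3s/2}\frac1k\leq\lambda\qquad\text{and}\qquad w_3\leq\sum_{l<c\leq s}\frac1c\leq\ln\frac sl.
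\]
If $s\geq 3l/2$, then $w_2=0$ and $w_3\leq\lambda$. Otherwise $w_2+w_3\leq\ln\frac{3l}{2s}+\ln\frac sl=\lambda$. So a mixed ordinary point receives at most $\lambda$.

The total weight is thus at most $(1+\lambda)B_\sigma+\lambda E_\sigma$, which proves the lemma.
\end{proof}

\subsection{Summing over the sectors}

\begin{proof}[Proof of Theorem~\ref{thm: lower}]
By duality and Lemma~\ref{lem: coaxial}, it suffices to show that $E\geq n^2/60$ for the non-coaxial arrangement fixed above. For $4\leq n\leq 8$, Lemma~\ref{lem: identity} gives $E\geq n-3\geq n^2/60$.

Let $n\geq 9$, and let $M_1,\ldots,M_6$ be the numbers of centers in the six sectors. They sum to $n$, so $\sum M_i^2\geq n^2/6$. Adding the six instances of Lemma~\ref{lem: sector} gives
\[
(1+\lambda)B+\lambda E\geq\frac{n^2}{54}-\frac{4n}{9}.
\]
Lemma~\ref{lem: identity} gives $B\leq(E-n+3)/2$. Substituting this and using $1/3<\lambda<11/27$, we find
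\[
\frac{10}{9}E\ \geq\ \frac{1+3\lambda}{2}E\ \geq\ \frac{n^2}{54}-\frac{4n}{9}+\frac23(n-3)\ =\ \frac{n^2}{54}+\frac{2(n-9)}{9}\ \geq\ \frac{n^2}{54}.
\]
Hence $E\geq n^2/60$.
\end{proof}

\begin{remark}
Lemma~\ref{lem: identity} alone recovers the bound $n-3$. The gain comes from the equality \eqref{eq: thomsen}, which forces $P_4$ to have exactly the same $x$-coordinate as the center of $c$. If the rays were allowed to bend, an external ray could pass through $P_4$ and then miss that center.
\end{remark}

\section{Arrangements with few ordinary points}\label{sec: few}

We now prove Theorems~\ref{thm: upper} and~\ref{thm: arithmetic}. For odd $n=2r+1$, let $I_n=\{-r,\ldots,r\}$. Call an arrangement of $n$ lines \textbf{full} if each of the three coordinates of its centers runs through $I_n$. A full arrangement is non-coaxial, and is dual to an arithmetic set.

Conversely, take the arrangement dual to an arithmetic set. Scale it so that the common difference is $1$, and move the centroid of the centers to the origin. The three progressions are now symmetric about $0$. If $n$ were even, all coordinates would lie in $\frac12+\mathbb Z$, and three such numbers cannot sum to zero. So $n$ is odd and the arrangement is full.

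We will use the lattice hexagon
\[
H_n=\{(x,y,z)\in I_n^3: x+y+z=0\},\qquad |H_n|=3r^2+3r+1=\frac{3n^2+1}{4}.
\]

\subsection{The bound for full arrangements}

\begin{lemma}\label{lem: full}
A full arrangement of $n$ lines has at most $(n^2-1)/8$ triple points.
\end{lemma}

\begin{proof}
Call the rays of the arrangement \textbf{forward}, and add at each center the three opposite open rays, which we call \textbf{backward}. There are $\binom n2$ crossing pairs of forward rays. The backward rays form the image of a non-coaxial arrangement under $p\mapsto -p$, so there are also $\binom n2$ crossing pairs of backward rays.

Let $P\in H_n$ be a point other than the $n$ centers. Each coordinate of $P$ is shared with exactly one center, so $P$ lies on three rays, one of each kind. At least two of them are forward or at least two are backward. Thus $P$ accounts for at least one of the $n(n-1)$ crossing pairs above. Every triple point of the arrangement is such a point $P$, and accounts for three. Therefore
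\[
\frac{3n^2+1}{4}-n+2t_3\leq n(n-1),
\]
which rearranges to $t_3\leq(n^2-1)/8$.
\end{proof}

Define the \textbf{defect} of a full arrangement $\mathcal L$ of $n$ lines to be $D(\mathcal L)=(n^2-1)/8-t_3$. It is non-negative by Lemma~\ref{lem: full}, and \eqref{eq: pairs} gives
\begin{equation}\label{eq: defect}
t_2=\frac{(n-1)(n-3)}{8}+3D(\mathcal L).
\end{equation}

\subsection{A self-similar construction}

\begin{lemma}\label{lem: triple}
For every full arrangement $\mathcal L$ of $m$ lines, there is a full arrangement $\mathcal L'$ of $3m$ lines with $D(\mathcal L')\leq 3D(\mathcal L)$.
\end{lemma}

\begin{proof}
Let $\mathcal L'$ be the union of the translates
\[
\mathcal L_1=\mathcal L+(0,-m,m),\qquad \mathcal L_2=\mathcal L+(m,0,-m),\qquad \mathcal L_3=\mathcal L+(-m,m,0).
\]
In each coordinate the three shifts are $-m$, $0$ and $m$, so $\mathcal L'$ is full.

Let $P\in H_m$. The centers of $\mathcal L_1$ have $x$-coordinates running through $I_m$, and $y$-coordinates smaller than every element of $I_m$. So $P$ lies on an $x$-ray of $\mathcal L_1$. In the same way, it lies on a $y$-ray of $\mathcal L_2$ and on a $z$-ray of $\mathcal L_3$. Each translate also has its own $t_3(\mathcal L)$ triple points. All of these triple points are distinct, because no point lies on more than three lines. Hence
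\[
D(\mathcal L')\leq\frac{9m^2-1}{8}-\frac{3m^2+1}{4}-3t_3(\mathcal L)=3D(\mathcal L).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: arithmetic}]
The lower bound is \eqref{eq: defect} together with $D\geq0$. A single line centered at the origin is a full arrangement of defect $0$. By Lemma~\ref{lem: triple}, there is a full arrangement of defect $0$ for every power of $3$, and it attains the bound.
\end{proof}

\subsection{Arrangements of every size}
Full arrangements exist for every odd size $q=2r+1$. A standard constant-sum array gives the centers
\[
(x,\ x+r,\ -2x-r)\quad\text{for }-r\leq x\leq 0,\qquad\quad (x,\ x-r-1,\ r+1-2x)\quad\text{for }1\leq x\leq r.
\]
The two families have $y$-coordinates $0,\ldots,r$ and $-r,\ldots,-1$. Their $z$-coordinates are the elements of $I_q$ congruent modulo $2$ to $r$ and to $r+1$ respectively.

\begin{proof}[Proof of Theorem~\ref{thm: upper}]
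Choose $k\geq0$ with $3^k\leq\sqrt n<3^{k+1}$, and let $q$ be the largest odd integer such that $m=3^kq$ is at most $n$. Then $q<3\sqrt n$ and $n-m<2\sqrt n$. Start from a full arrangement of $q$ lines, whose defect is at most $q^2/8$, and apply Lemma~\ref{lem: triple} $k$ times. The result is a full arrangement of $m$ lines with defect at most
\[
\frac{3^kq^2}{8}=\frac{mq}{8}\leq\frac38n^{3/2}.
\]
By \eqref{eq: defect}, it has at most $n^2/8+\frac98n^{3/2}$ ordinary points. Add $n-m$ further lines, keeping the arrangement non-coaxial. This creates at most $n(n-m)\leq 2n^{3/2}$ new ordinary points. The dual set of $n$ points therefore has at most $n^2/8+4n^{3/2}$ ordinary lines.
\end{proof}

\end{document}
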